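\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mM}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}

\title[Quadratic phases and Khintchine recurrence]{Quadratic phases, Conze--Lesigne factors and Khintchine type recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Shalom on ergodic actions of a countable abelian group. The first says that, after an extension, the Conze--Lesigne factor is a homogeneous space of a $2$-step nilpotent Polish group (Theorem \ref{structure}). We show that the local compactness asserted in the original statement cannot hold in general. The second is Khintchine type recurrence for the pattern $\{0,ag,bg,(a+b)g\}$ (Theorem \ref{Khintchine}). Our proof of it uses no extension, nilpotent group, Mackey group or limit formula. The classical description of the Conze--Lesigne factor, on which both results rest, is also given a direct proof.
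\end{abstract}
\maketitle

\section{Introduction}

Since Furstenberg's proof of Szemer\'edi's theorem, multiple recurrence has been studied through ergodic averages and the factors which control them. Our aim is to simplify this theory for four-point patterns in a countable abelian group $G$. A $G$-system is a standard probability space $(X,\mu)$ with a measure preserving action $(T_g)_{g\in G}$. We write $T_gf=f\circ T_g$ and $\Delta_gf=T_gf\cdot\overline f$. Given $a,b\in\Z$, we put $(c_0,c_1,c_2,c_3)=(0,a,b,a+b)$ and consider the averages over $g$ of
\[
I_g(f_0,f_1,f_2,f_3)=\int_X\prod_{i=0}^3T_{c_ig}f_i\,d\mu .
\]

The following theorem was proved for $G=\Z$ and $(a,b)=(1,2)$ by Bergelson, Host and Kra \cite{BHK}, for $G=\Z$ and general $a,b$ by Frantzikinakis \cite{Fran}, and for $G=\mathbb F_p^\omega$ by Bergelson, Tao and Ziegler \cite{BTZ2}. The general case is due independently to Shalom \cite[Theorem 1.3]{Sh} and to Ackelsberg, Bergelson and Best \cite[Theorem 1.11]{ABB}.

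\begin{thm}[Khintchine type recurrence]\label{Khintchine}
Suppose that $aG$, $bG$, $(b-a)G$ and $(a+b)G$ have finite index in $G$. If $X$ is an ergodic $G$-system, $A\subseteq X$ is measurable and $\varepsilon>0$, then
\[
\{g\in G:\mu(A\cap T_{ag}A\cap T_{bg}A\cap T_{(a+b)g}A)\geq\mu(A)^4-\varepsilon\}
\]
is syndetic, that is, finitely many of its translates cover $G$.
\end{thm}

\noindent\textbf{Convention.} The Kronecker factor of an ergodic system is written $\pi:X\to Z$. Here $(Z,+)$ is a compact metrizable abelian group on which $g$ acts by adding $\alpha_g$, and $\alpha(G)$ is dense. Functions on $Z$ are also regarded as functions on $X$, and $\Delta_s\phi=\phi(\cdot+s)\overline\phi$ for $s\in Z$. Dual groups are written additively, and $\Lambda\leq\widehat G$ is the countable group of eigenvalues. We denote by $\mM(Z,U)$ the group of measurable maps $Z\to U$ modulo null sets, with the topology of convergence in measure, and put $\mM=\mM(Z,S^1)$.

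The symbol $\E_g$ stands for an arbitrary invariant mean on $G$. The mean ergodic theorem holds weakly for every such mean. In particular $\E_g\eta(\alpha_g)=\int_Z\eta$ for $\eta\in C(Z)$, and we have Wiener's formula
\begin{equation}\label{wiener}
\E_g|\langle T_gf,f'\rangle|^2=\sum_{\xi\in\widehat Z}|\langle f,\xi\rangle|^2|\langle f',\xi\rangle|^2 .
\end{equation}

\begin{defn}[Seminorms and the C.L.\ factor]
For a bounded function $f$ on an ergodic system $X$, let
\[
\|f\|_{U^2}^4=\E_h|\langle T_hf,f\rangle|^2,\qquad \|f\|_{U^3}^8=\E_h\|\Delta_hf\|_{U^2}^4 .
\]
These do not depend on the mean. The Conze--Lesigne (C.L.) factor $Z_{<3}(X)$ is the factor such that $\|f\|_{U^3}=0$ if and only if $E(f|Z_{<3}(X))=0$. It contains $Z$. See \cite{HK} and \cite[Appendix A]{BTZ1}.
\end{defn}

\begin{defn}[Quadratic phases]
A measurable $q:X\to S^1$ is a \emph{relative eigenfunction} if every $\Delta_gq$ is $Z$-measurable. It is a \emph{quadratic phase} if, in addition, for every $s\in Z$ there are $\lambda\in\widehat G$ and $F\in\mM$ such that
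\begin{equation}\label{CLeq}
\Delta_s\Delta_gq=\lambda(g)\,\Delta_gF\qquad\text{for all }g\in G.
\end{equation}
\end{defn}

The next result is classical \cite{CL,FW,HK}; see \cite{JST} for general $G$. It is quoted as background in \cite{Sh}. We prove it in Appendix \ref{appCL}.

\begin{thm}[The C.L.\ factor is an abelian extension]\label{CL}
For an ergodic system $X$ there are a compact metrizable abelian group $U$ and maps $\rho_g\in\mM(Z,U)$ such that $Z_{<3}(X)$ is $Z\times U$ with Haar measure and the action $T_g(z,u)=(z+\alpha_g,\rho_g(z)u)$. The quadratic phases are exactly the functions $\phi\, q_\chi$, where $\phi\in\mM$, $\chi\in\widehat U$ and $q_\chi(z,u)=\chi(u)$.
\end{thm}

\subsection{Nilpotent structure after an extension}

\begin{defn}[Extensions and the C.L.\ group]
An \emph{extension} $(Y,H)$ of $(X,G)$ consists of a countable abelian group $H$, a surjective homomorphism $H\to G$, and an $H$-system $Y$ which has $X$, viewed as an $H$-system, as a factor.

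The \emph{C.L.\ group} $\mG$ of the system $Z\times U$ in Theorem \ref{CL} consists of the measure preserving maps
\[
S_{s,F}(z,u)=(z+s,F(z)u),\qquad s\in Z,\ F\in\mM(Z,U),
\]
such that $\Delta_s\rho_g/\Delta_gF$ is constant for each $g$. It carries the topology of convergence in measure. It contains the maps $T_g$, and also $U$, acting on the fibers. It is \emph{transitive} if the projection $p:\mG\to Z$, $S_{s,F}\mapsto s$, is onto.
\end{defn}

The main result of \cite{Sh} is the following.

\begin{thm}[Structure theorem]\label{structure}
Every ergodic $G$-system has an ergodic extension $(Y,H)$ such that the C.L.\ group $\mG$ of $Z_{<3}(Y)$ is transitive. The group $\mG$ is $2$-step nilpotent and Polish, and $Z_{<3}(Y)$ is $\mG$-equivariantly isomorphic to $\mG/\Gamma$ for a closed, totally disconnected, cocompact subgroup $\Gamma$. Moreover, $\mG$ is an inverse limit of locally compact groups, and is locally compact if the fiber group $U$ is a Lie group.
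\end{thm}

\begin{rem}
In \cite[Theorem 1.18]{Sh} the C.L.\ group is said to be locally compact in all cases. This is the only part of that statement which we do not prove, and it is false: Proposition \ref{counter} gives a $\Z$-system for which no ergodic extension has a transitive, locally compact C.L.\ group. If one asks only for \emph{some} transitive locally compact nilpotent group of measure preserving maps, not required to contain the dynamics, then the translations of $Z\times U$ will do.
\end{rem}

\subsection{Comparison with earlier proofs}
The idea behind Theorem \ref{structure}, to make the spectrum divisible and then split, is Shalom's. In \cite{Sh} the extension is an inverse limit of skew products, built by integrating multilinear maps with minimal cocycles, and the splitting takes place in an auxiliary locally compact group. In Section \ref{secstructure} we use one joining and one direct complement.

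Both earlier proofs of Theorem \ref{Khintchine} pass through a limit formula. In \cite{Sh} it comes from Theorem \ref{structure} and unique ergodicity on a nilpotent space of progressions. In \cite[Section 7]{ABB} it comes from computing a Mackey group and constructing a continuous family of transfer functions, in the manner of \cite{HK01}. The latter proof is the closest to ours, and equation \eqref{cob} below belongs to the same tradition. We expand in the phases $q_\chi$ and treat one term at a time. Differentiating \eqref{cob} once shows that a term has mean zero unless its frequencies satisfy three linear relations. If they do, Newton's formula evaluates the term for small $\alpha_g$.

The weight $\eta(\alpha_g)$ is taken from \cite{Fran}, and the final positivity is the Fourier form of the one in \cite{BHK}. The additivity of $s\mapsto\lambda$ modulo eigenvalues is a standard feature of \eqref{CLeq}. Treating quadratic phases modulo $\mM$ as a dual group, and studying it through a pairing, follows Szegedy's work on ultraproducts \cite{Sz}.

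\section{The C.L.\ factor controls weighted averages}\label{secchar}

This section contains the usual van der Corput argument. Here and in Sections \ref{secres} and \ref{secK}, $X$ is ergodic and $a,b$ are as in Theorem \ref{Khintchine}. Thus the subgroups $(c_i-c_j)G$, $i\neq j$, have index at most some $d<\infty$.

We need two facts about means. First, if $(v_g)$ is a bounded sequence in a Hilbert space and $\|v\|\leq1$, then
\begin{equation}\label{vdc}
|\E_g\langle v_g,v\rangle|^2\leq\E_h\E_g\langle v_{g+h},v_g\rangle .
\end{equation}
Indeed, shifts of sequences are unitary for the semi-inner product $\E_g\langle v_g,v'_g\rangle$. The right side is the squared norm of the invariant component of $(v_g)$, and the constant sequence $v$ is invariant. Second, if $mG$ has coset representatives $g_1,\dots,g_n$, then $\E'\beta=\frac1n\sum_j\E_h\beta(mh+g_j)$ is an invariant mean, and
\begin{equation}\label{dilate}
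\E_h\beta(mh)\leq n\,\E'\beta\qquad\text{for bounded }\beta\geq0 .
\end{equation}

\begin{prop}\label{char}
For $\eta\in C(Z)$ and bounded $f_i$, the mean $\E_g\eta(\alpha_g)I_g(f_0,\dots,f_3)$ is unchanged if each $f_i$ is replaced by $E(f_i|Z_{<3}(X))$.
\end{prop}

\begin{proof}
We may assume that $\eta$ is a character and that $|f_i|\leq1$. Call the mean $J$. It suffices to show that $|J|^8\leq d^3\|f_i\|_{U^3}^8$ for each $i$. The argument is the same for all indices, so take $i=3$ and put $m_j=c_3-c_j$. By \eqref{vdc} with $v=\overline{f_0}$,
\[
|J|^2\leq\E_h\Big|\E_g\int\prod_{i=1}^3T_{c_ig}\Delta_{(c_i-c_0)h}f_i\,d\mu\Big| .
\]
Shift the integrand by $-c_1g$ and use \eqref{vdc} again to remove the factor $i=1$. The mean ergodic theorem and the Cauchy--Schwarz inequality then give
\[
|J|^8\leq\E_h\E_k\|P\Delta_{m_1k}\Delta_{m_0h}f_3\|_2^2,
\]
where $P$ is the projection onto the $m_2G$-invariant functions. These are spanned by at most $d$ characters $\xi$ of $Z$. Since $\langle\Delta_k\psi,\xi\rangle=\langle T_k\psi,\xi\psi\rangle$, it follows from \eqref{dilate}, \eqref{wiener} and Cauchy--Schwarz that $\E_k\|P\Delta_{m_1k}\psi\|_2^2\leq d^2\|\psi\|_{U^2}^4$ for bounded $\psi$. Take $\psi=\Delta_{m_0h}f_3$ and apply \eqref{dilate} in $h$.
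\end{proof}

\section{Proof of the structure theorem}\label{secstructure}

\begin{lem}[One joining makes the spectrum divisible]\label{joining}
Every ergodic $G$-system $X$ has an ergodic extension $(Y,H)$ whose group of eigenvalues is divisible.
\end{lem}

\begin{proof}
Map $H=\bigoplus_{\N}\Z$ onto $G$ and view $X$ as an $H$-system. Since $\widehat H=\T^{\N}$ is divisible, the eigenvalues of $X$ lie in a countable divisible group $D\leq\widehat H$. The rotation action of $H$ on $\widehat D$ is ergodic, with a basis of eigenfunctions $e_\xi$ of eigenvalues $\xi\in D$. Let $Y$ be an ergodic joining of $X$ and $\widehat D$, for instance a typical ergodic component of the product.

Every element of $D$ is an eigenvalue of $Y$. Conversely, let $\psi$ be an eigenfunction of $Y$ with eigenvalue $\lambda$. The products $f\otimes e_\xi$ span a dense subspace of $L^2(Y)$, so $E(\psi\,\overline{e_\xi}\,|X)\neq0$ for some $\xi\in D$. This is an eigenfunction of $X$ with eigenvalue $\lambda-\xi$. Hence $\lambda\in D$.
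\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Take $Y$ from Lemma \ref{joining}, and let $Z,U,\rho$ refer to $Y$. The group $\mathcal E\cong S^1\times\widehat Z$ of $S^1$-valued eigenfunctions is divisible. Therefore $\mM=\mathcal E\times\mM'$ for some abstract subgroup $\mM'$.

Fix $s\in Z$. For $\chi\in\widehat U$, the functions $F$ which solve \eqref{CLeq} for $q_\chi$, with some $\lambda$, form a coset of $\mathcal E$. Exactly one of them, $F_\chi$, lies in $\mM'$. Solutions multiply, so uniqueness gives $F_{\chi+\chi'}=F_\chi F_{\chi'}$. As $\widehat U$ is countable, Pontryagin duality provides $F\in\mM(Z,U)$ with $F_\chi=\chi\circ F$ for all $\chi$. For each $h\in H$ the map $\Delta_s\rho_h/\Delta_hF$ is constant, because its composition with every character is constant. Thus $S_{s,F}\in\mG$, and $\mG$ is transitive.

The remaining assertions hold for any transitive C.L.\ group, by Lemma \ref{top}.
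\end{proof}

\section{Resonant and non-resonant frequencies}\label{secres}

For $\chi\in\widehat U$ and $s\in Z$, the character $\lambda$ in equation \eqref{CLeq} for $q_\chi$ is unique modulo $\Lambda$. Denote its class by
\[
\kappa(\chi,s)\in\widehat G/\Lambda .
\]
This is additive in $\chi$. It is additive in $s$ because $\Delta_{s+t}\sigma=\Delta_t\sigma\cdot(\Delta_s\sigma)(\cdot+t)$. Also $\kappa(\chi,\alpha_h)=0$, as one sees by taking $F=\Delta_hq_\chi$.

\begin{lem}[The pairing detects $\chi$]\label{pairing}
If $\kappa(\chi,s)=0$ for all $s$, then $\chi=0$. Consequently, if $mG$ has finite index in $G$, then $\widehat U$ has no $m$-torsion.
\end{lem}

\begin{proof}
Put $\sigma_g=\Delta_gq_\chi$. Absorbing an eigenfunction into $F$, we have $\Delta_s\sigma_g=\Delta_gF_s$. For each $s$ this tends to $1$ in $L^2$ as $\alpha_g\to0$. By dominated convergence,
\[
|\langle T_gq_\chi,q_\chi\rangle|^2=\int_Z\int_Z\Delta_s\sigma_g\,dz\,ds\longrightarrow1\qquad\text{as }\alpha_g\to0 .
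\]
The left side therefore has positive mean. By \eqref{wiener}, $E(q_\chi|Z)\neq0$, so $\chi=0$.

If $m\chi=0$, then $\kappa(\chi,\cdot)$ vanishes on $mZ+\alpha(G)$. This group is dense and is a finite union of cosets of the compact group $mZ$, so it equals $Z$.
\end{proof}

In particular, $\widehat U$ has no $a$-torsion and no $b$-torsion. It has no $2$-torsion either, since one of $a,b,a+b$ is even.

\begin{defn}[Resonance]
A quadruple $(\chi_0,\dots,\chi_3)\in\widehat U^4$ is \emph{resonant} if
\[
\sum_i\chi_i=\sum_ic_i\chi_i=\sum_ic_i^2\chi_i=0 .
\]
\end{defn}

In the next two lemmas we fix $\chi_i\in\widehat U$ and $\phi_i\in L^\infty(Z)$, and write $q_i=q_{\chi_i}$ and $I_g=I_g(\phi_0q_0,\dots,\phi_3q_3)$.

\begin{lem}[Non-resonant terms vanish]\label{nonres}
If $(\chi_i)$ is not resonant, then $\E_g\eta(\alpha_g)I_g=0$ for every $\eta\in C(Z)$.
\end{lem}

\begin{proof}
For functions $\phi(z,t)$ such that $t\mapsto\phi(\cdot,t)$ is continuous from $Z$ to $L^1(Z)$, define
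\[
L(\phi)=\E_g\int_X\phi(\pi x,\alpha_g)\prod_iq_i(T_{c_ig}x)\,d\mu(x).
\]
The mean in the statement is $L\big(\eta(t)\prod_i\phi_i(z+c_it)\big)$. So we assume $L\neq0$ and deduce resonance.

We have $|L(\phi)|\leq\E_g\|\phi(\cdot,\alpha_g)\|_1=\|\phi\|_{L^1(Z^2)}$. Hence $L(\phi)=\int_{Z^2}\phi\Psi$ for a unique, nonzero $\Psi\in L^\infty(Z^2)$. Let $(h,k)\in G^2$ act on $Z^2$ by the rotation $R_{h,k}$ through $(\alpha_h,\alpha_k)$. This action is ergodic, with eigenvalue group $\Lambda^2$. Substituting $T_hx$ for $x$ and $g+k$ for $g$ gives
\[
L(\phi)=L(\Sigma_{h,k}\cdot R_{h,k}\phi),\qquad\text{where }\ \Sigma_{h,k}(z,t)=\prod_i(\Delta_{h+c_ik}q_i)(z+c_it).
\]
This says that $R_{h,k}\Psi=\Sigma_{h,k}\Psi$. Thus $|\Psi|$ is constant, and after normalizing it to be $1$,
\begin{equation}\label{cob}
\prod_i(\Delta_{h+c_ik}q_i)(z+c_it)=\Delta_{(h,k)}\Psi(z,t).
\end{equation}

Fix $(s,r)\in Z^2$, and let $(\lambda_i,F_i)$ solve \eqref{CLeq} for $q_i$ at the point $s+c_ir$. Applying $\Delta_{(s,r)}$ to \eqref{cob}, we get
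\[
\prod_i\lambda_i(h+c_ik)\cdot\Delta_{(h,k)}\prod_iF_i(z+c_it)=\Delta_{(h,k)}\Delta_{(s,r)}\Psi .
\]
So $(\sum_i\lambda_i,\sum_ic_i\lambda_i)$ is an eigenvalue of $Z^2$. In other words,
\[
\sum_i\kappa(\chi_i,s+c_ir)=\sum_ic_i\kappa(\chi_i,s+c_ir)=0 .
\]
Take first $r=0$ and then $s=0$. Biadditivity and Lemma \ref{pairing} give the three relations.
\end{proof}

\begin{lem}[Resonant terms are continuous at zero]\label{res}
If $(\chi_i)$ is resonant, then $I_g\to\int_Z\phi_0\phi_1\phi_2\phi_3$ as $\alpha_g\to0$.
\end{lem}

\begin{proof}
We first show that every quadratic phase $q$ satisfies
\begin{equation}\label{third}
\Delta_g^3q\to1\quad\text{in $L^2$ as }\alpha_g\to0 .
\end{equation}
Let $\delta>0$, let $(V_n)$ be a base of neighborhoods of $0$ in $Z$, and put
\[
B_n=\{s\in Z:\|\Delta_h\Delta_s\Delta_gq-1\|_2\leq\delta\text{ for all }g,h\in G\text{ with }\alpha_h\in V_n\}.
\]
These sets are closed. They cover $Z$, since by \eqref{CLeq} the norm equals $\|\Delta_g\Delta_hF-1\|_2\leq2\|\Delta_hF-1\|_2$. By Baire's theorem some $B_n-B_n$ is a neighborhood of $0$. For $s\in B_n-B_n$ the defining inequality holds with $2\delta$, by the formula for $\Delta_{s+t}$ above. Taking $h=g$ and $s=\alpha_g$ proves \eqref{third}.

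For $c\in\Z$ we have $t^c\equiv1+c(t-1)+\binom c2(t-1)^2$ modulo $(t-1)^3$ in $\Z[t,t^{-1}]$. Let $t$ act as $T_g$ on the multiplicative group of $S^1$-valued functions. We obtain Newton's formula
\[
T_{cg}q=q\cdot(\Delta_gq)^c\cdot(\Delta_g^2q)^{\binom c2}\cdot w_g,
\]
where $w_g$ is a product of boundedly many translates of $(\Delta_g^3q)^{\pm1}$. By \eqref{third}, $w_g\to1$ in $L^2$. Multiply these formulas for $(c,q)=(c_i,q_i)$. The main terms cancel, because $\sum\chi_i$, $\sum c_i\chi_i$ and $\sum\binom{c_i}2\chi_i$ all vanish; for the last one we use the absence of $2$-torsion. Hence $\prod_iT_{c_ig}q_i\to1$ in $L^2$. Since also $T_{c_ig}\phi_i\to\phi_i$ in $L^2$, the lemma follows.
\end{proof}

\section{Proof of the recurrence theorem}\label{secK}

\begin{proof}[Proof of Theorem \ref{Khintchine}]
Write $I_g(f)=I_g(f,f,f,f)$. The pattern is symmetric under $c\mapsto a+b-c$, so $I_g(1_A)$ is the measure appearing in the theorem. Let $\tilde f=E(1_A|Z_{<3}(X))$. Convolving $\tilde f$ in the variable $u$ with a suitable nonnegative trigonometric polynomial of integral $1$, we get a finite sum
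\[
f=\sum_\chi f_\chi q_\chi,\qquad f_\chi\in L^\infty(Z),
\]
with $0\leq f\leq1$, $\int f=\mu(A)$ and $\|f-\tilde f\|_1\leq\varepsilon/16$. Then $|I_g(f)-I_g(\tilde f)|\leq\varepsilon/4$ for all $g$.

A resonant quadruple satisfies
\[
0=\sum_i(c_i-a)(c_i-b)\chi_i=ab(\chi_0+\chi_3).
\]
So $\chi_3=-\chi_0$, and then $\chi_2=-\chi_1$. As $f$ is real, $\prod_if_{\chi_i}=|f_{\chi_0}|^2|f_{\chi_1}|^2\geq0$. Keeping only the zero quadruple,
\[
\sum_{(\chi_i)\text{ resonant}}\int_Z\prod_if_{\chi_i}\geq\int_Zf_0^4\geq\mu(A)^4 .
\]
Choose a continuous $\eta\geq0$ of integral $1$, supported close enough to $0$. Expanding $I_g(f)$ and using Lemmas \ref{nonres} and \ref{res}, we find that $\E_g\eta(\alpha_g)I_g(f)\geq\mu(A)^4-\varepsilon/4$. By Proposition \ref{char},
\[
\E_g\eta(\alpha_g)I_g(1_A)\geq\mu(A)^4-\varepsilon/2
\]
for every invariant mean.

If the set in the theorem were not syndetic, every finite set would have a translate disjoint from it. Its complement would then contain a F{\o}lner sequence, and so would carry an invariant mean. For that mean the left side is at most $\mu(A)^4-\varepsilon$, a contradiction.
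\end{proof}

\appendix
\section{Quadratic phases generate the C.L.\ factor}\label{appCL}

We prove Theorem \ref{CL}. The usual proofs go through isometric extensions and show that the structure group is abelian. Lemma \ref{split} replaces those steps.

Let $q$ be a relative eigenfunction and $W$ a factor containing $Z$. Then $\overline q\,E(q|W)$ is invariant, hence constant. Therefore
\begin{equation}\label{dich}
\text{either $q$ is $W$-measurable or }E(q|W)=0 .
\end{equation}
Taking $W=Z$, we see that relative eigenfunctions which are distinct modulo $\mM$ are orthogonal. So there are only countably many classes modulo $\mM$.

Disintegrate $\mu=\int_Z\mu_z\,dz$, and consider the invariant measures
\[
\mu^s=\int_Z\mu_z\times\mu_{z+s}\,dz,\qquad\mu^{s,t}=\int_Z\mu_z\times\mu_{z+s}\times\mu_{z+t}\,dz .
\]
The action on $L^2(X)\ominus L^2(Z)$ is weakly mixing. Hence an invariant function of $(x,y,y')\in X^3$ is $Z^3$-measurable, and so depends only on $(\pi y-\pi x,\pi y'-\pi x)$. Thus the $\mu^{s,t}$ are the ergodic components of $\mu^3$, and almost all of them are ergodic.

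\begin{lem}[Eigenfunctions split]\label{split}
For almost every $s$, the measure $\mu^s$ is ergodic and each of its $S^1$-valued eigenfunctions has the form $q(x)\overline{q'(y)}$, where $q,q'$ are relative eigenfunctions. If $\lambda$ is the eigenvalue, then $\Delta_gq=\lambda(g)(\Delta_gq')(\cdot+s)$.
\end{lem}

\begin{proof}
Let $Z_0$ be the conull set of $t$ such that $\mu^{s,t}$ is ergodic for almost every $s$. For $t\in Z_0$, the measure $\mu^t$ is ergodic. Given $t\in Z_0$, an $S^1$-valued eigenfunction $K$ of $\mu^t$ and $\phi\in L^\infty(X)$, put
\[
K\phi(x)=\int K(x,y)\phi(y)\,d\mu_{\pi x+t}(y).
\]
Since $L^2(X)$ is separable, there are countably many triples $(t_n,K_n,\phi_n)$ such that the $K_n\phi_n$ are dense among all these functions.

Almost every $s\in Z_0$ makes all the $\mu^{s,t_n}$ ergodic. Fix such an $s$ and an $S^1$-valued eigenfunction $K$ of $\mu^s$. Some $K\phi$ is nonzero, so for some $n$,
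\[
0\neq\langle K\phi,K_n\phi_n\rangle=\int K(x,y)\overline{K_n(x,y')}\,\phi(y)\overline{\phi_n(y')}\,d\mu^{s,t_n}.
\]
Thus the eigenfunction $K(x,y)\overline{K_n(x,y')}$ has nonzero conditional expectation given $(y,y')$. That expectation has the same eigenvalue, so by ergodicity the two are proportional. Hence there is an $S^1$-valued Borel function $R$ with
\[
K(x,y)=K_n(x,y')R(y,y')\qquad\mu^{s,t_n}\text{-almost everywhere.}
\]

Choose a Borel map $\tau:Z\times[0,1]\to X$ such that $\tau(z,\cdot)$ sends Lebesgue measure to $\mu_z$. By Fubini's theorem there is $\omega$ such that the last identity holds $\mu^s$-almost everywhere with
\[
y'=\tau(\pi x+t_n,\omega)=\tau(\pi y-s+t_n,\omega).
\]
Using the first expression in $K_n$ and the second in $R$ gives $K(x,y)=q(x)\overline{q'(y)}$. The eigenvalue equation now reads $\Delta_gq(x)=\lambda(g)\Delta_gq'(y)$. As $x$ and $y$ are independent given $\pi x$, both sides are functions of $\pi x$.
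\end{proof}

\begin{proof}[Proof of Theorem \ref{CL}]
Let $f$ be bounded and $\phi_h=E(\Delta_hf|Z)$. Then
\[
\langle T_h(f\otimes\overline f),f\otimes\overline f\rangle_{\mu^s}=\int_Z\phi_h(z)\overline{\phi_h(z+s)}\,dz .
\]
The integral over $s$ of the squared modulus is $\sum_\xi|\langle\phi_h,\xi\rangle|^4=\|\Delta_hf\|_{U^2}^4$. Average over $h$ along a F{\o}lner sequence and apply \eqref{wiener} to $\mu^s$. We conclude that $\|f\|_{U^3}>0$ if and only if $f\otimes\overline f$ correlates with an eigenfunction of $\mu^s$ for a non-null set of $s$.

If $q$ is a quadratic phase and $F$ solves \eqref{CLeq} at $s$, then $q(x)\overline{q(y)}(F\xi)(\pi x)$ is an eigenfunction of $\mu^s$ for each $\xi\in\widehat Z$. One of these correlates with $q\otimes\overline q$. So $\|q\|_{U^3}>0$, and $q$ is $Z_{<3}(X)$-measurable by \eqref{dich}.

Conversely, let $\|f\|_{U^3}>0$. For two families $(\sigma_g),(\sigma'_g)$ in $\mM$, write $\sigma\sim\sigma'$ if $\sigma_g/\sigma'_g=\lambda(g)\Delta_gF$ for some $\lambda\in\widehat G$ and $F\in\mM$. By Lemma \ref{split}, for a non-null set of $s$ there are relative eigenfunctions $q,q'$ with
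\[
E(f\overline q|Z)\neq0,\qquad\Delta q\sim(\Delta q')(\cdot+s).
\]
Both conditions depend only on the classes of $q,q'$ modulo $\mM$. By countability, a single pair serves for a non-null set $B$ of values of $s$. The group
\[
Z'=\{s\in Z:(\Delta q)(\cdot+s)\sim\Delta q\}
\]
contains $B-B$ and $\alpha(G)$. It is measurable, being the projection of a closed subset of the Polish space $Z\times\widehat G\times\mM$. By Steinhaus' theorem it is open, and as it is dense, $Z'=Z$. So $q$ is a quadratic phase.

It follows that the group $Q$ of quadratic phases, which contains $\mM$, generates $Z_{<3}(X)$. Since $\mM$ is divisible, $Q=\mM\times Q'$ for a subgroup $Q'$, which is countable. Let $U=\widehat{Q'}$, and let $u(x)\in U$ be the character $q\mapsto q(x)$. By \eqref{dich}, $E(q|Z)=0$ for $1\neq q\in Q'$, so $(\pi,u)$ sends $\mu$ to Haar measure. Finally, $u(T_gx)=\rho_g(\pi x)u(x)$, where $\rho_g(z)$ is the character $q\mapsto\Delta_gq(z)$.
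\end{proof}

\section{The topology of the C.L.\ group and an example}

\subsection{Homogeneous spaces}
The following is routine; compare \cite{HK,Sh,JST}. We use the fact that a continuous surjective homomorphism of Polish groups is open and has a Borel section \cite[Chapter 1]{BK}.

\begin{lem}\label{top}
A transitive C.L.\ group has all the properties listed in Theorem \ref{structure}.
\end{lem}

\begin{proof}
In the Polish group $Z\ltimes\mM(Z,U)$, the subgroup $U$ is compact and central, and $\mG$ consists of the elements commuting with every $T_g$ modulo $U$. So $\mG$ is a closed subgroup. A commutator of two of its elements has the form $S_{0,F}$ and commutes with every $T_g$. By ergodicity it lies in $U$. Hence $\mG$ is $2$-step nilpotent.

We have $S_{0,F}\in\mG$ exactly when every $\chi\circ F$ is an eigenfunction, that is, when $F$ is a constant times a continuous homomorphism. Thus $\ker p\cong U\times\Hom(\widehat U,\widehat Z)$, and $\ker p$ acts on $Z\times U$ by homeomorphisms. The second factor is totally disconnected, and it is discrete if $U$ is a Lie group. In that case $\ker p$ and $\mG/\ker p\cong Z$ are locally compact, and so is $\mG$. In general $U$ is an inverse limit of Lie quotients $U_n$, and $\mG$ is the inverse limit of the transitive C.L.\ groups of the factors $Z\times U_n$.

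Choose a Borel section $s\mapsto S_s=S_{s,F_s}$ of $p$, with $F_s(z)$ jointly Borel. For $S$ in a countable dense subset of $\mG$, write $SS_s=S_{s+p(S)}N_{S,s}$ with $N_{S,s}\in\ker p$. By Fubini's theorem there is a point $y_0$ at which all these identities hold for almost every $s$. Let $\Gamma$ be the stabilizer of $y_0$ in $\ker p$. Then $\ker p=U\times\Gamma$, so $\Gamma$ is closed and totally disconnected. The space $\mG/\Gamma$ is compact, since its quotient by $U$ is $Z$.

The map $\Phi:uS_sy_0\mapsto uS_s\Gamma$ is a Borel bijection from $Z\times U$ to $\mG/\Gamma$. By the choice of $y_0$, we have $\Phi\circ S=S\circ\Phi$ almost everywhere for $S$ in the dense subset. Both sides are continuous in $S$ for convergence in measure, so this holds for all $S\in\mG$.
\end{proof}

\subsection{Failure of local compactness}
The example is an infinite product of Heisenberg systems.

\begin{prop}\label{counter}
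There is an ergodic $\Z$-system such that for no ergodic extension $(Y,H)$ is the C.L.\ group of $Z_{<3}(Y)$ both transitive and locally compact.
\end{prop}

\begin{proof}
Let $e(t)=e^{2\pi it}$ and $\vartheta(x,y)=e(\lfloor x\rfloor y)$ on $\R^2$. For $v\in\R^2$, the function $P_v=e(-v_2x)\Delta_v\vartheta$ is $\Z^2$-periodic and depends continuously on $v$ in measure. Writing $\doteq$ for equality up to a constant factor, we have
\[
\Delta_vP_w\doteq\Delta_wP_v,\qquad P_{v+w}\doteq P_w\cdot P_v(\cdot+w),
\]
and $P_m=e(m_1y-m_2x)$ for $m\in\Z^2$. Choose $w_1,w_2,\ldots\in\R^2$ whose coordinates, together with $1$, are rationally independent. Let $X$ be $(\T^2\times S^1)^{\N}$ with the transformation
\[
(z_n,u_n)_n\mapsto(z_n+w_n,P_{w_n}(z_n)u_n)_n
\]
and an ergodic component of Haar measure.

Let $(Y,H)$ be an ergodic extension, with $\varphi:H\to\Z$, Kronecker factor $Z$ and C.L.\ group $\mG$. After a choice of origin, the coordinates $z_n$ define a surjective homomorphism $(\pi_n):Z\to(\T^2)^{\N}$. Fix $n$. On $Y$ we have $\Delta_hu_n\doteq P_{\varphi(h)w_n}\circ\pi_n$. So $u_n$ is a quadratic phase: equation \eqref{CLeq} at $s$ is solved by $P_v\circ\pi_n$, for any lift $v\in\R^2$ of $\pi_n(s)$. By Theorem \ref{CL}, $u_n=\phi q_\chi$. For $S=S_{s,F}\in\mG$, the function $(u_n\circ S)/u_n=\Delta_s\phi\cdot\chi\circ F$ solves the same equation. Therefore
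\[
(u_n\circ S)/u_n\doteq\xi\cdot P_v\circ\pi_n\qquad\text{for some }\xi\in\widehat Z .
\]
Since $\R^2$ is divisible, there is a homomorphism $r:\widehat Z\to\R^2$ with $r(P_m\circ\pi_n)=m$ for $m\in\Z^2$. Then $\theta_n(S)=v+r(\xi)$ does not depend on the lift $v$, and $\theta_n:\mG\to\R^2$ is a homomorphism. It is continuous: as $S\to1$ we may take $v\to0$, which forces $\xi$ to be eventually trivial.

Suppose that $\mG$ is locally compact. By the structure theorem for locally compact abelian groups \cite{Mor}, $\mG/U$ has an open subgroup $\R^k\times C$ with $C$ compact, and its index is countable. Take $N$ with $2N>k$. The homomorphism $(\theta_1,\dots,\theta_N)$ kills $U$ and $C$, so its image lies in countably many translates of a proper subspace of $\R^{2N}$. As $\widehat Z$ is countable, the same is true of the set of all lifts of the points $(\pi_1(s),\dots,\pi_N(s))$, $s\in p(\mG)$. If $\mG$ were transitive, this set would be all of $\R^{2N}$.
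\end{proof}

\end{document}
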